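\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbC}{\mathbb C}

\title[A short proof of Morrison's obstruction]{A short proof of Morrison's obstruction to subfactor principal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morrison showed that, in a certain family of 3-supertransitive principal graphs, only the Haagerup graph has no cycle by depth 6. We give a short proof, carried out entirely by hand, using traces and an identity for $2\times2$ Hermitian matrices.
\end{abstract}

\maketitle

Let $A\subset B$ be a $II_1$ subfactor of finite index, and let $X={}_AB_B$. Its principal graph records how simple bimodules decompose when tensored with $X$ or $\bar X$. Obstructions which rule out a graph on the basis of its first few depths are a main tool in the classification of small index subfactors \cite{Haa94,JMS14}. Many of them concern the first branch point and the depths just beyond it \cite{Haa94,Jon12,Sny13,Pen15}. This note gives a new proof of the following one, which is due to Morrison \cite{Mor14}.

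\begin{mainthm}
Suppose that the principal graph of $A\subset B$ agrees up to depth $5$ with
\[
\Gamma=
\begin{tikzpicture}[baseline=-2pt,v/.style={fill,circle,inner sep=1.6pt}]
\draw (0,0)--(3,0)--(4,.5)--(5,.5) (3,0)--(4,-.5)--(5,-.5);
\node[v,label=above:$1$] at (0,0) {};
\node[v,label=above:$X$] at (1,0) {};
\node[v,label=above:$Z$] at (2,0) {};
\node[v,label=above:$T$] at (3,0) {};
\node[v,label=above:$P$] at (4,.5) {};
\node[v,label=below:$Q$] at (4,-.5) {};
\node[v,label=above:$P'$] at (5,.5) {};
\node[v,label=below:$Q'$] at (5,-.5) {};
\end{tikzpicture}
\]
and that $P'$ and $Q'$ have no common neighbour at depth $6$. Then $A\subset B$ has the standard invariant of the Haagerup subfactor.
\end{mainthm}

(The depth of the subfactor may be infinite.)

Morrison's proof studies the 4-box $S$ orthogonal to Temperley--Lieb. The rotational eigenvalue $\omega=\pm1$ of $S$ and the ratio $\dim P/\dim Q$ are supplied by Ocneanu's triple point obstruction and Jones' quadratic tangles \cite{Haa94,Jon12}. The embedding theorem (see \cite{JP11}) then turns the quadratic relation for $S$ into a system of equations in 24 variables, involving coefficients of a Jones--Wenzl idempotent. A suitable subsystem is solved with computer algebra.

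We keep Morrison's idea of examining $S$ in blocks indexed by pairs of vertices. The numbers $[acbe]$ below are rescalings of the coefficients of the `collapsed loops' of \cite{Mor14}, and our last equation comes from the same matrix entry as the last equation there. The main new observation is that the principal graph determines the \emph{traces} of the blocks we need to solve for, and a trace is linear in the unknowns. We also work with $Z$ in place of $X$, so that no coefficients of $f^{(4)}$ have to be computed. The proof has three steps.
\begin{itemize}
\item Let $S$ act on the spaces $\Hom(b,a\otimes Z\otimes Z)$, where $a,b\in\{Z,P,Q\}$, and record the symmetries of its matrix entries.
\item For $a=Z$, use traces to express the entries through two numbers, which both lie on a known line and on a known circle.
\item For $(a,b)=(Q,P)$, the hypothesis at depth 6 makes $S$ a $2\times2$ matrix. This gives one equation for the index.
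\end{itemize}
The first step is in \S\ref{sec:prelim} and the other two are in \S\ref{sec:equation}. In \S\ref{sec:minus} we find that for $\omega=-1$ the equation forces the Haagerup graph, and in \S\ref{sec:plus} that for $\omega=+1$ it has no solution.

We use the standard graphical calculus for bimodules, but neither the embedding theorem nor any triple point obstruction. The restrictions on $\omega$ in Lemma \ref{lem:omega} are known from \cite{Haa94,Jon12}. We reprove them in a few lines, by an argument similar in spirit to those of Snyder \cite{Sny13} and Penneys \cite{Pen15}. The only further input, which \cite{Mor14} also needs, is the uniqueness of the Haagerup subfactor (\cite{Haa94,AH99}; see also \cite{JMS14}). We use it once the whole principal graph has been found, in this form: \emph{a subfactor whose principal graph is the tree with three legs of length three, rooted at the end of a leg, has the standard invariant of the Haagerup subfactor.}

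\section{Preliminaries}\label{sec:prelim}

We write tensor products of bimodules by juxtaposition, $d_a$ for the dimension of $a$, and $\tr$ for the trace with $\tr(1_a)=d_a$. Let $\delta=d_X$. As $\Gamma$ properly contains the affine diagram $E_6^{(1)}$, we have $\delta>2$. Put
\[
m=\delta^2-2>2,\qquad p=d_P,\qquad q=d_Q,\qquad x=p-m,\qquad y=q-m.
\]
Reading dimensions off the graph gives $d_T=\delta m$, $d_{P'}=\delta x$ and $d_{Q'}=\delta y$, so $x,y>0$. We name three more quantities:
\[
z=d_Z=m+1,\qquad s=p+q=m^2+m-1,\qquad k=x+q=y+p=m^2-1.
\]
Note that $s=k+m$ and $x+y=k-m>1$. Since $X\bar X=1\oplus Z$, the graph also gives
\begin{equation}\label{eq:fusion}
\begin{gathered}
ZZ=1\oplus Z\oplus P\oplus Q,\\
PZ=Z\oplus P\oplus Q\oplus P'',\qquad QZ=Z\oplus P\oplus Q\oplus Q'',
\end{gathered}
\end{equation}
where $P''$ and $Q''$ are the sums, with multiplicity, of the neighbours of $P'$ and of $Q'$ at depth 6. Our hypothesis is that $P''$ and $Q''$ have no common summand. Duality fixes $Z$, and either fixes or exchanges $P$ and $Q$.

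Regard $P$ and $Q$ as projections in $\End(ZZ)\subset\End(X\bar XX\bar X)$. Their sum is the Jones--Wenzl idempotent $f=f^{(4)}$. Following \cite{Jon12}, consider
\[
S=P/p-Q/q.
\]
As $S=fSf$ and $\tr S=0$, this element is orthogonal to Temperley--Lieb. The 4-box space has dimension $15$ and its Temperley--Lieb subspace has dimension $14$. Hence $S$ is an eigenvector for rotation by two strands, with an eigenvalue $\omega$ satisfying $\omega^4=1$. If $P$ and $Q$ are self-dual, then a half turn fixes $S$. So
\begin{equation}\label{eq:i}
\omega=\pm i\quad\text{implies}\quad \bar P=Q\text{ and }p=q.
\end{equation}

From now on the labels $a,b,c,e$ range over $\{Z,P,Q\}$. The elements $S$ and $f$ act, through the last two tensor factors, on the Hilbert spaces
\[
H_{ab}=\Hom(b,aZZ),\qquad \ip{\xi}{\eta}=\frac{d_T^2}{d_ad_b}\tr(\xi^*\eta).
\]
To obtain vectors in these spaces, choose isometries $\iota_c\colon c\to T\bar X$. Bending one leg of $\iota_a^*$ gives $j_a\colon T\to aX$, with $j_a^*j_a=d_a/d_T$. Define
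\[
v_{ac}=(1_a\otimes f^{(2)})(j_a\otimes1_{\bar X})\,\iota_c\colon c\to aZ,
\qquad
w_c=(v_{ac}\otimes1_Z)\,v_{cb}\in H_{ab}.
\]
Thus $\bbC w_c$ is the line in $H_{ab}$ on which the first two factors fuse to $c$. Capping off $X\bar X$ in $(j_a\otimes1)\iota_c$ leaves $\iota_a^*\iota_c$. Expanding $f^{(2)}$, we find that $v_{ac}^*v_{ac}$ is $d_a/d_T$ if $a\ne c$, and is $d_a/d_T-1/\delta=(d_a-m)/d_T$ if $a=c$. So the three vectors $w_c$ are nonzero and orthogonal, and the numbers $n_c=\|w_c\|^2$ are as follows.
\[
\begin{array}{c|cccc}
 & H_{ZP} & H_{ZQ} & H_{QP} & H_{ZZ}\\ \hline
(n_Z,n_P,n_Q) & (1,x,q) & (1,p,y) & (z,x,y) & (1/z,p,q)
\end{array}
\]
By \eqref{eq:fusion} and Frobenius reciprocity, the $w_c$ form a basis of each of the first three spaces. For $H_{QP}$ this is exactly the hypothesis at depth 6.

Define numbers $[acbe]$ by the following formula in $H_{ab}$:
\begin{equation}\label{eq:wheel}
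\ip{w_c}{Sw_e}=-\frac{z}{m\,d_ad_b}\,[acbe].
\end{equation}

\begin{lem}\label{lem:sym}
We have $\overline{[acbe]}=[aebc]$ and $[cbea]=\omega[acbe]$. The sum of $[acbe]$ over any one of its four labels is zero. Moreover $w=w_Z+w_P+w_Q$ satisfies $fw=0$.
\end{lem}
\begin{proof}
The first identity says that $S=S^*$. Next, $[acbe]$ is a multiple of $\tr(w_c^*Sw_e)$, by a factor independent of the labels. Since $S$ absorbs the idempotents $f^{(2)}$, this trace is the closed diagram
\[
\begin{tikzpicture}[baseline=-2pt,b/.style={draw,circle,fill=white,inner sep=0pt,minimum size=14pt}]
\draw[very thick] (0,0) circle (1.1);
\foreach \t in {0,90,180,270} \draw[double,double distance=2.5pt] (0,0)--(\t:1.1);
\node[b] at (0,0) {$S$};
\node[b] at (180:1.1) {$a$};
\node[b] at (90:1.1) {$c$};
\node[b] at (0:1.1) {$b$};
\node[b] at (270:1.1) {$e$};
\node at (45:1.4) {$T$};
\end{tikzpicture}
\]
Here each spoke is a pair of $X$ strands, and the disc labelled $a$ holds the projection $\iota_a\iota_a^*\in\End(T\bar X)$, and likewise for $c,b,e$. Shifting the labels cyclically is the same as rotating $S$. This gives the second identity, and we take the direction of rotation in the definition of $\omega$ to be the one for which it holds.

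As $\sum_e\iota_e\iota_e^*=1$, the sum $w$ has a cup on the middle two of its four $X$ strands, before the idempotents $f^{(2)}$ are applied. Hence $fw=0$ and $Sw=0$. So the sum over the last label vanishes, and the other sums vanish by rotation.
\end{proof}

Two facts about these matrices will produce all of our equations.

\begin{lem}\label{lem:trace}
In each space $H_{Zb}$ we have $\sum_c\ip{w_c}{Sw_c}/n_c=1/p-1/q$.
\end{lem}
\begin{proof}
The eigenspaces of $S$ for its nonzero eigenvalues $1/p$ and $-1/q$ are $\Hom(b,ZP)$ and $\Hom(b,ZQ)$. Taking duals in \eqref{eq:fusion} shows that both are one-dimensional, so the right hand side is the trace of $S$ on $H_{Zb}$. For $b\neq Z$ so is the left hand side. For $b=Z$ there is a fourth basis vector, a cup on the first two factors. Its diagonal entry is a multiple of $\tr S=0$.
\end{proof}

\begin{lem}\label{lem:two}
Work in $H_{ZP}$, $H_{ZQ}$ or $H_{QP}$. Then $\ker f=\bbC w$ and $\|w\|^2=m^2$. If
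\begin{equation}\label{eq:diag}
\ip{w_Z}{Sw_Z}=\frac{n_Z}{m^2}\Big(\frac{n_P}{p}-\frac{n_Q}{q}\Big),
\end{equation}
then $u=w_P/n_P-w_Q/n_Q$ satisfies $|\ip{w_Z}{Su}|=\sqrt{n_Z}\,s/(mpq)$.
\end{lem}
\begin{proof}
The kernel of $f$ is $\Hom(b,a\oplus aZ)$, which is one-dimensional and contains $w$. From the table, $\|w\|^2=n_Z+n_P+n_Q=m^2$. The vector $u$ is orthogonal to $w$ and to $w_Z$, so $fw_Z$ and $u$ form an orthogonal basis of the range of $f$. With $N=n_P+n_Q$, their squared norms are
\[
\|fw_Z\|^2=n_Z-n_Z^2/m^2=n_ZN/m^2,\qquad \|u\|^2=N/(n_Pn_Q).
\]
After normalizing this basis, $S$ is a Hermitian $2\times2$ matrix with $(S-1/p)(S+1/q)=0$. By \eqref{eq:diag} we have $S_{11}=(n_P/p-n_Q/q)/N$, and so
\[
|S_{12}|^2=\Big(\frac1p-S_{11}\Big)\Big(S_{11}+\frac1q\Big)=\frac{n_Pn_Q}{N^2}\Big(\frac{s}{pq}\Big)^2.
\]
Multiplying by the two squared norms gives the result.
\end{proof}

\section{An equation for the index}\label{sec:equation}

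Our two unknowns are
\[
g=[ZZPP]/x\qquad\text{and}\qquad h=-[ZZQQ]/y.
\]
Exchanging the names of $P$ and $Q$ replaces $S$ by $-S$, and exchanges $g$ with $h$. We use Lemma \ref{lem:sym} freely.

\begin{lem}\label{lem:circle}
We have $[ZZPZ]=1$, $[ZZQZ]=-1$ and $|kg+1|=|kh+1|=s$.
\end{lem}
\begin{proof}
For $b\in\{P,Q\}$, let $L_e\subset H_{Zb}$ be the line on which the \emph{last} two factors fuse to $e$. Then $L_P$ and $L_Q$ are eigenlines of $S$, and $L_Z=\bbC w$. In particular, the angle between $w_c$ and $L_Z$ has squared cosine $n_c/m^2$.

Conjugation of bimodules is an antiunitary map $H_{Zb}\to H_{Z\bar b}$ which reverses the order of the three factors. It therefore takes $\bbC w_Z$ to $L_Z$, and $L_e$ to $\bbC w_{\bar e}$. Also $n_{\bar e}$ in $H_{Z\bar b}$ equals $n_e$ in $H_{Zb}$. Hence the angle between $w_Z$ and $L_e$ has squared cosine $n_e/m^2$, and \eqref{eq:diag} follows.

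In $H_{ZP}$, equation \eqref{eq:diag} reads $\ip{w_Z}{Sw_Z}=-1/(mp)$, which says that $[ZZPZ]=1$. Then $[ZZPQ]=-1-xg$, so
\[
\ip{w_Z}{Su}=-\frac1{mp}\Big(g+\frac{1+xg}{q}\Big)=-\frac{kg+1}{mpq}.
\]
Lemma \ref{lem:two} gives $|kg+1|=s$. Now exchange $P$ and $Q$.
\end{proof}

\begin{lem}\label{lem:omega}
One of the following holds:
\begin{itemize}
\item $\omega=-1$, $p=q$, and $h=\bar g=-g$;
\item $\omega=+1$, $g$ and $h$ are real, and $k(g+h)=-2$.
\end{itemize}
\end{lem}
\begin{proof}
Since $\overline{[ZZbb]}=[ZbbZ]=\omega[ZZbb]$, both $g$ and $h$ lie on the line $\bar t=\omega t$ in $\bbC$. We have $[ZZZQ]=-\bar\omega$, so summing $[ZZbQ]$ over $b$ gives
\begin{equation}\label{eq:linear}
xg+yh=-(1+\bar\omega).
\end{equation}
If $g=h$, then $g=-(1+\bar\omega)/(x+y)$ and
\[
|kg+1|=\frac{|m+k\bar\omega|}{x+y}\le\frac{s}{x+y}<s,
\]
contrary to Lemma \ref{lem:circle}. So $g$ and $h$ are the two points where the line meets the circle $|kt+1|=s$. Their midpoint is the projection of the centre $-1/k$ onto the line, that is,
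\[
k(g+h)=-(1+\bar\omega).
\]
Eliminating $g$ from \eqref{eq:linear} leaves $(p-q)kh=(1+\bar\omega)q$. As $s>1$ we have $h\ne0$, so $p=q$ if and only if $\omega=-1$. By \eqref{eq:i} this excludes $\omega=\pm i$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:diagQP}
Equation \eqref{eq:diag} holds in $H_{QP}$.
\end{lem}
\begin{proof}
Let $\mu=[ZPZQ]=[ZQZP]$. From Lemma \ref{lem:circle} we get $[ZZZZ]=0$, $[ZPZP]=-\omega-\mu$ and $[ZQZQ]=\omega-\mu$. Lemma \ref{lem:trace} for $H_{ZZ}$, multiplied by $-mzpq$, becomes
\[
\omega(p-q)-s\mu=(s+1)(p-q).
\]
In both cases of Lemma \ref{lem:omega} we have $\omega(p-q)=p-q$. Hence $\mu=q-p$, and $[QZPZ]=\omega\mu=q-p$. By \eqref{eq:wheel}, in $H_{QP}$ we have
\[
\ip{w_Z}{Sw_Z}=\frac{z(p-q)}{mpq}=\frac{z}{m^2}\Big(\frac xp-\frac yq\Big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:main}
We have $z\,|s-2\omega-k(\bar g+h)|^2=s^2k^2$.
\end{prop}
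\begin{proof}
Let $\alpha=[ZPPQ]$ and $\beta=[ZPQQ]$. Then $[ZPPP]=-x\bar g-\alpha$ and $[ZQPQ]=1+xg-\alpha$. Lemma \ref{lem:trace} for $H_{ZP}$ now reads
\[
1-\frac{x\bar g+\alpha}{x}+\frac{1+xg-\alpha}{q}=\frac{m(p-q)}{q}.
\]
Solving for $\alpha$ gives the first equation below. Exchanging $P$ and $Q$ and taking complex conjugates gives the second.
\begin{align*}
k\alpha/x&=q+1-m(p-q)-q\bar g+xg,\\
-k\beta/y&=p+1+m(p-q)-ph+y\bar h.
\end{align*}
Add them, using $q=k-x$, $p=k-y$ and then \eqref{eq:linear}:
\[
k\Big(\frac\alpha x-\frac\beta y\Big)=s+2-k(\bar g+h)+2\operatorname{Re}(xg+yh)=s-2\omega-k(\bar g+h).
\]
By rotation, $[QZPP]=\omega\alpha$ and $[QZPQ]=\omega\beta$. So in $H_{QP}$ we have
\[
\ip{w_Z}{Su}=-\frac{z\omega}{mpq}\Big(\frac\alpha x-\frac\beta y\Big).
\]
Lemmas \ref{lem:two} and \ref{lem:diagQP} now give $z\,|\alpha/x-\beta/y|^2=s^2$, as required.
\end{proof}

\section{The case $\omega=-1$}\label{sec:minus}

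Here $h=\bar g$ is purely imaginary, and $|kg|^2=s^2-1$ by Lemma \ref{lem:circle}. Therefore
\[
|s+2-2k\bar g|^2=(s+2)^2+4(s^2-1)=s(5s+4),
\]
and Proposition \ref{prop:main} says that $z(5s+4)=sk^2$. Since $k=z(m-1)$, dividing by $z$ gives
\[
0=s(m+1)(m-1)^2-5s-4=m\,(m^2+m+1)\,(m^2-m-3).
\]
So $m^2=m+3$, and the index is $m+2=(5+\sqrt{13})/2$.

It follows that $s=2z$, so $p=q=z$ and $x=y=1$. By \eqref{eq:fusion}, both $P''$ and $Q''$ have dimension $z^2-3z=m^2-m-2=1$, so each is a single vertex, and by hypothesis they are distinct. The bimodule $P''X$ contains $P'$, and both have dimension $\delta$. Thus $P''$ has no other neighbour, and the same holds for $Q''$. The principal graph is therefore the tree with three legs of length three, and by the uniqueness result quoted in the introduction the standard invariant is that of the Haagerup subfactor.

\section{The case $\omega=+1$}\label{sec:plus}

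Now $k(\bar g+h)=-2$, so Proposition \ref{prop:main} says that $z=k^2$. But $k=z(m-1)>z>1$. This case cannot occur, and the theorem is proved.

\end{document}
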